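\documentclass[11pt, letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsthm,amsmath,amssymb,amsfonts}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand\E{\mathop{\mathbb{E}}}
\newcommand\card[1]{\left| {#1} \right|}
\newcommand\set[1]{{\left\{ #1 \right\}}}
\newcommand\norm[1]{\| #1 \|}
\newcommand\power[1]{\set{0,1}^{#1}}
\newcommand\pmone{\set{-1,1}}
\newcommand\var{{\sf var}}
\newcommand\MI{{\sf MI}}
\newcommand\Ent{{\sf Ent}}
\newcommand\bS{\mathbf{S}}
\newcommand\bT{\mathbf{T}}
\newcommand\R{\mathbb{R}}
\renewcommand\geq{\geqslant}
\renewcommand\leq{\leqslant}

\title{Where Does the Logarithm in the Fourier--Entropy Bound Come From?}
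\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Fourier--Entropy Conjecture of Friedgut and Kalai predicts that the entropy of the Fourier spectrum of a Boolean function is at most a constant multiple of its total influence. The best general bound, due to Kelman, Kindler, Lifshitz, Minzer and Safra, exceeds this prediction by the logarithm of the degree.

We strengthen their bound in two directions, by a short information-theoretic argument.
\begin{enumerate}
\item The degree of $f$ can be replaced by the degree of its pivotal sets. Writing $\Delta_i f(x)=f(x)f(x\oplus e_i)$, we prove that the Fourier entropy of $f\colon\power{n}\to\pmone$ is at most
\[
\sum_{i}\sum_{U\neq\emptyset}\widehat{\Delta_i f}(U)^2\Big(1+\frac12+\dots+\frac{1}{\card{U}}\Big).
\]
This inequality is attained, it tensorizes, and it implies the earlier bound with a small explicit constant.
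\item Under the $p$-biased measure, the logarithm of the degree is added to $\log(1/p)$ and does not multiply it. This proves the biased form of the conjecture, posed by Keller, Mossel and Schlank, for functions of degree $p^{-O(1)}$ in any number of variables. For degree $p^{-o(1)}$ we obtain the optimal constant.
\end{enumerate}
The known bounds on Fourier concentration and min-entropy improve accordingly, and the conjecture follows for signs of polynomials that are affine in each of a bounded number of blocks of variables. The conjecture for the uniform measure remains open: in the worst case our bound has the same order as the earlier one.
\end{abstract}

\section{Introduction}
A recurring theme in the analysis of Boolean functions is that a function with a small edge boundary must have a simple Fourier expansion. The KKL Theorem~\cite{KKL} and Friedgut's junta theorem~\cite{Friedgut98} express simplicity in terms of few important \emph{variables}. Following Bourgain and Kalai~\cite{BK}, one can instead ask for few important \emph{characters}, a question that stays meaningful for much larger boundaries.

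In this paper, a Boolean function is a function $f\colon\power{n}\to\pmone$. The cube carries the measure $\mu_p$, in which the coordinates are independent and equal $1$ with probability $p\in(0,1/2]$. The squares of the Fourier coefficients of $f$ with respect to $\mu_p$ sum to $1$. The \emph{total influence} and the \emph{Fourier entropy} of $f$ are
\[
I[f]=\sum_{S\subseteq[n]}\card{S}\widehat f(S)^2,
\qquad\qquad
H[f]=\sum_{S\subseteq[n]}\widehat f(S)^2\log\frac{1}{\widehat f(S)^2},
\]
with logarithms in base $2$. The influence of variable $i$ is $I_i[f]=\sum_{S\ni i}\widehat f(S)^2$. How large can $H[f]$ be, given $I[f]$? Two aspects of this question will concern us.

\paragraph{Interaction between variables.}
If $f$ and $g$ depend on disjoint sets of variables, then $H[fg]=H[f]+H[g]$ and $I[fg]=I[f]+I[g]$. Taking products therefore makes the degree as large as we like without raising the ratio of entropy to influence. This suggests that any loss in an entropy bound should be governed by the number of variables that a given variable interacts with, and not by the degree of the whole function.

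\paragraph{Sparse measures.}
Threshold phenomena in random graphs and random formulas typically occur when $p$ is very small, and functions of small total influence under such measures need not be close to juntas~\cite{Friedgut99}. Their structure has recently been clarified, see~\cite{FM} and the references there. For the entropy question, a factor of $\log(1/p)$ is unavoidable, as the OR of $1/p$ variables shows. One would like to know whether anything else has to be paid.

\subsection{The Fourier--Entropy Conjecture}
Friedgut and Kalai~\cite{FK} conjectured that $H[f]=O(I[f])$ for $p=1/2$. This is known for several classes, including symmetric functions~\cite{OWZ}, read-once formulas~\cite{OT,CKLS} and, very recently, linear threshold functions~\cite{Shmalo}. The entropy has also been bounded by various measures of query and certificate complexity~\cite{ACKSW,PS}.

For arbitrary functions and $p=1/2$, Gopalan, Servedio, Tal and Wigderson~\cite{GSTW} proved that $H[f]\leq I[f](2\log s+O(1))$, where $s$ is the maximum sensitivity of $f$. Kelman, Kindler, Lifshitz, Minzer and Safra~\cite{KKLMS} proved that
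\begin{equation}\label{eq:kklms}
H[f]=O\Big(\sum_S\card{S}\log(\card{S}+1)\widehat f(S)^2\Big).
\end{equation}
They also showed that, with $\tilde I[f]=I[f]/\var(f)$, most of the variance lies on coefficients of size at least $2^{-O(\tilde I[f]\log(1+\tilde I[f]))}$. A bound of a different kind, see Han~\cite{HanX}, is
\begin{equation}\label{eq:han}
H[f]=O\Big(I[f]+\sum_i I_i[f]\log\frac{1}{I_i[f]}\Big).
\end{equation}
To our knowledge,~\eqref{eq:kklms} and~\eqref{eq:han} remain the best general bounds of this type; see the overview in~\cite{PS}.

Keller, Mossel and Schlank~\cite{KMS} formulated the conjecture for all $p$. In our normalization it reads
\begin{equation}\label{eq:biased_conj}
H[f]=O\big(\log(1/p)\cdot I[f]\big).
\end{equation}
They showed that it follows from the case $p=1/2$. The usual way of simulating a biased bit by uniform bits multiplies the total influence by about $\log(1/p)$, so combining it with~\eqref{eq:kklms} leads to a product of two logarithms.

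\subsection{Main results}
Let $\ell(k)=1+\frac12+\dots+\frac1k$, with $\ell(0)=0$. Our bounds are expressed through the functions
\[
\Delta_i f(x)=f(x)f(x\oplus e_i),
\]
which equal $-1$ exactly where variable $i$ is pivotal.

\begin{definition}\label{def:L}
For a Boolean function $f$, let
\[
L_i[f]=4p(1-p)\sum_{U\subseteq[n]}\widehat{\Delta_i f}(U)^2\,\ell(\card{U}),
\qquad\qquad L[f]=\sum_{i=1}^n L_i[f].
\]
For $D\in\mathbb{N}$, define $L^D[f]$ in the same way, with $\ell(\min(\card{U},D))$ in place of $\ell(\card{U})$.
\end{definition}

These quantities are never worse than the ones appearing in~\cite{KKLMS}. Indeed, Lemma~\ref{lem:compare} shows that
\begin{equation}\label{eq:compare}
L[f]\leq 4\sum_{S\neq\emptyset}\card{S}\,\ell(\card{S}-1)\widehat f(S)^2,
\qquad\qquad
L^D[f]\leq 4\ell(D)\, I[f].
\end{equation}
Our first result strengthens~\eqref{eq:kklms} and~\eqref{eq:han} simultaneously, and lets each variable use whichever bound suits it. Here $h$ is the binary entropy function.

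\begin{thm}\label{thm:main}
For $p=1/2$, every Boolean function $f$ satisfies
\[
H[f]\leq\sum_{i=1}^n\min\set{L_i[f],\,2h(I_i[f])}.
\]
In particular, $H[f]\leq L[f]$.
\end{thm}

Equality holds for the inner product function $(-1)^{x_1x_2+x_3x_4+\dots+x_{n-1}x_n}$, where $H[f]=L[f]=n$. Both sides are additive under products on disjoint variables. Section~\ref{sec:squares} gives functions for which~\eqref{eq:kklms} and~\eqref{eq:han} both lose a factor $w$ relative to $I[f]$, while Theorem~\ref{thm:main} loses only $O(\log w)$.

Our second result covers every bias.

\begin{thm}\label{thm:biased}
For every $p\in(0,1/2]$, every Boolean function $f$ satisfies
\[
H[f]\leq\big(\log(1/p)+3\big)I[f]+L[f]
\leq\sum_{S\neq\emptyset}\card{S}\widehat f(S)^2\big(\log(1/p)+3+4\ell(\card{S}-1)\big).
\]
\end{thm}

Thus~\eqref{eq:biased_conj} holds whenever $f$, or merely each $\Delta_i f$, has degree at most $p^{-O(1)}$. There is no restriction on $n$. If these degrees are $p^{-o(1)}$ as $p\to0$, then $H[f]\leq(1+o(1))\log(1/p)I[f]$, and the constant $1$ is optimal (Remark~\ref{rem:or}).

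To obtain statements that assume only a bound on the total influence, we prove a version for the low-degree part of $f$.

\begin{thm}\label{thm:low}
For every $p\in(0,1/2]$, $D\in\mathbb{N}$ and Boolean function $f$,
\[
\sum_{\card{S}\leq D}\widehat f(S)^2\log\frac{1}{\widehat f(S)^2}
\leq\big(8\log(1/p)+18\big)I[f]+8L^D[f].
\]
\end{thm}

\begin{thm}\label{thm:concentration}
Let $p\in(0,1/2]$, $\eta\in(0,1)$, and let $f$ be a non-constant Boolean function. Set
\[
D=\big\lceil 2\tilde I[f]/\eta\big\rceil,\qquad
\kappa=\frac{L^D[f]}{I[f]}\leq4\ell(D),\qquad
t=\frac{\tilde I[f]}{\eta}\big(16\log(1/p)+36+16\kappa\big).
\]
Then the sets $S$ with $\card{S}>D$ or $\widehat f(S)^2\leq2^{-t}$ carry total Fourier weight at most $\eta\cdot\var(f)$. In particular, some non-empty $S$ of size at most $D$ has $\widehat f(S)^2>2^{-t}$.
\end{thm}

For $p=1/2$, this replaces the factor $\log(1+\tilde I[f])$ in the concentration and min-entropy bounds of~\cite{KKLMS} by $1+\kappa$. For fixed $\eta$ and $\tilde I[f]\leq p^{-O(1)}$, it shows that the spectrum is concentrated on $p^{-O(\tilde I[f])}$ characters, which is the concentration predicted by~\eqref{eq:biased_conj}.

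\begin{remark}
We fall short of the Fourier--Entropy Conjecture. For $p=1/2$ and functions such as Majority, the functions $\Delta_i f$ have high degree, and Theorem~\ref{thm:main} improves on~\eqref{eq:kklms} only in the constant. Also, the low-degree entropy bound of~\cite{KKLMS} does not attach a logarithm to the influence carried above level $D$, so for $D<n$ it is not implied by Theorem~\ref{thm:low}. Section~\ref{sec:left} isolates a statement about a single variable that is equivalent to the full conjecture.
\end{remark}

\subsection{Applications}
Both applications are for $p=1/2$.

\subsubsection{Parities of local functions}
Suppose that $f=g_1g_2\cdots g_N$, where each $g_j$ is an arbitrary Boolean function of at most $w$ variables and each variable appears in at most $k$ factors. Then $\Delta_i f$ depends on at most $kw$ variables. Since $\var(\Delta_i f)\leq4I_i[f]$, Theorem~\ref{thm:main} gives the following, for any number of factors.

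\begin{corollary}
Every such $f$ satisfies $H[f]\leq4\big(1+\ln(kw)\big)I[f]$.
\end{corollary}

\subsubsection{Polynomial threshold functions}
The method also shows that the conjecture may be checked on one block of variables at a time.

\begin{thm}\label{thm:blocks}
Let $p=1/2$, let $f$ be Boolean, and let $B_1,\dots,B_m$ be a partition of $[n]$. Suppose that every function $g$ obtained from $f$ by fixing all the variables outside a single block satisfies $H[g]\leq C\cdot I[g]$. Then $H[f]\leq\big(C+4\ell(m-1)\big)I[f]$.
\end{thm}

Shmalo~\cite[Theorem A]{Shmalo} proved that every linear threshold function $g$ satisfies $H[g]\leq8.937\cdot I[g]$. Using this as the hypothesis of Theorem~\ref{thm:blocks} gives a new class for which the conjecture holds.

\begin{corollary}
Let $P$ be a real polynomial that is affine in each of $m$ blocks partitioning its variables, and let $f={\rm sgn}(P)$, with ${\rm sgn}(0)=1$. Then $H[f]\leq\big(9+4\ell(m-1)\big)I[f]$. For example, the sign of a bilinear form satisfies $H[f]\leq13\cdot I[f]$.
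\end{corollary}

\paragraph{Organization.}
Section~\ref{sec:prelim} collects background on Fourier analysis and entropy. Section~\ref{sec:info} bounds the information that a random restriction reveals about the spectrum. In Section~\ref{sec:basic} we prove the basic inequality $H[f]\leq L[f]$. Section~\ref{sec:partitions} extends the argument to partitions, and Section~\ref{sec:bias} extends it to every bias. Section~\ref{sec:implications} derives the remaining statements.

\section{Preliminaries}\label{sec:prelim}
We refer to~\cite{ODonnell} for background on Boolean functions.

\paragraph{Notations.}
We write $\log$ and $\ln$ for the logarithms in base $2$ and base $e$, and set $\phi(t)=t\log(1/t)$, so that $h(t)=\phi(t)+\phi(1-t)$. A \emph{$q$-random set} contains each coordinate independently with probability $q$. We use the following properties of harmonic numbers:
\begin{equation}\label{eq:harmonic}
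\ell(k)=\int_0^1\frac{1-(1-q)^k}{q}\,dq,\qquad
\ell(k)\leq1+\ln k\quad(k\geq1),\qquad
\ell(D^2)\leq2\ell(D).
\end{equation}
The integrand equals $\sum_{j<k}(1-q)^j$, so it is non-increasing in $q$. For the last inequality, split the terms of $\ell(D^2)$ beyond the first $D$ into runs of length $D$; the $j$th run sums to at most $1/j$.

\subsection{Fourier analysis on the biased hypercube}
The functions $\chi^p_S(x)=\prod_{i\in S}\frac{x_i-p}{\sqrt{p(1-p)}}$ form an orthonormal basis of $L^2(\mu_p)$, and we write $g=\sum_S\widehat g(S)\chi^p_S$. The \emph{spectral sample} of a Boolean function $f$ is the random set $\bS$ with $\Pr[\bS=S]=\widehat f(S)^2$. Thus $H[f]$ is the Shannon entropy of $\bS$, and $I[f]=\E\card{\bS}$. We write $\bS_i$ for the indicator of $i\in\bS$, and $\bS_{-i}$ for $\bS\setminus\set{i}$.

\subsection{Restrictions, derivatives and influences}
For $B\subseteq[n]$ and $z\in\power{B}$, let $g_{B\to z}$ be the function obtained by fixing the variables in $B$ to $z$. For $z\sim\mu_p$ and $T\subseteq[n]\setminus B$, Parseval's identity in the variable $z$ gives
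\begin{equation}\label{eq:restrict}
\E_z\big[\widehat{g_{B\to z}}(T)^2\big]=\sum_{S:\,S\setminus B=T}\widehat g(S)^2,
\qquad\text{and hence}\qquad
\E_z\big[\var(g_{B\to z})\big]=\sum_{S\not\subseteq B}\widehat g(S)^2.
\end{equation}
Let $\partial_i f=\frac12(f_{i\to1}-f_{i\to0})$. For $i\notin T$ we have $\widehat f(T\cup\set{i})=2\sqrt{p(1-p)}\,\widehat{\partial_i f}(T)$. If $f$ is Boolean, then $\partial_i f$ takes values in $\set{0,\pm1}$, and $\Delta_i f=1-2(\partial_i f)^2$ is a Boolean function that does not depend on $x_i$. If $M_i$ denotes the probability that $i$ is pivotal, then
\begin{equation}\label{eq:var}
I_i[f]=4p(1-p)M_i,\qquad\qquad\var(\Delta_i f)=4M_i(1-M_i).
\end{equation}
The operators $\partial_i$ and $\Delta_i$ commute with restrictions of the other variables.

\begin{lemma}\label{lem:compare}
The inequalities~\eqref{eq:compare} hold for every $p$ and every Boolean function $f$.
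\end{lemma}
\begin{proof}
The bound on $L^D[f]$ follows from $4p(1-p)\var(\Delta_i f)\leq4I_i[f]$, which is immediate from~\eqref{eq:var}.

For the bound on $L[f]$, note that $\card{\E\partial_i f}\leq M_i$, and so
\[
\var(\Delta_i f)=4(M_i-M_i^2)\leq4\var(\partial_i f).
\]
Apply this inequality to a random restriction of $f$ that leaves alive $i$ together with a $q$-random set of the other variables. By~\eqref{eq:restrict}, taking expectations gives
\[
\sum_U\widehat{\Delta_i f}(U)^2\big(1-(1-q)^{\card{U}}\big)\leq4\sum_T\widehat{\partial_i f}(T)^2\big(1-(1-q)^{\card{T}}\big).
\]
Divide by $q$, integrate using~\eqref{eq:harmonic}, and multiply by $4p(1-p)$. This yields $L_i[f]\leq4\sum_{S\ni i}\widehat f(S)^2\ell(\card{S}-1)$, and we sum over $i$.
\end{proof}

\subsection{Entropy}
We write $H(X)$ for Shannon entropy and $\MI(X;Y)=H(X)-H(X\mid Y)$ for mutual information. The next two inequalities are due to T.~S.~Han~\cite{HanTS} and to Shearer~\cite{CGFS}, respectively.

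\begin{fact}\label{fact:han}
Let $X=(X_1,\dots,X_m)$ be a random vector with finite range.
\begin{enumerate}
\item $\sum_jH(X_j\mid X_{-j})\leq H(X)$.
\item If $R\subseteq[m]$ is a $\lambda$-random set independent of $X$, then $H(X_R\mid R)\geq\lambda H(X)$.
\end{enumerate}
\end{fact}
\begin{proof}
By the chain rule, $H(X)=\sum_jH(X_j\mid X_{<j})$. Since conditioning does not increase entropy, we have $H(X_j\mid X_{-j})\leq H(X_j\mid X_{<j})$, and for each fixed $R$ we have $H(X_R)\geq\sum_{j\in R}H(X_j\mid X_{<j})$.
\end{proof}

\begin{fact}\label{fact:h}
For $t\in[-1,1]$ we have $1-h(\frac{1+t}{2})\leq t^2$. Equivalently, $h(x)\geq4x(1-x)$ for $x\in[0,1]$.
\end{fact}
\begin{proof}
The left hand side equals $\frac{1}{\ln2}\sum_{k\geq1}\frac{t^{2k}}{2k(2k-1)}$, and $\sum_{k\geq1}\frac{1}{2k(2k-1)}=\ln2$.
\end{proof}

\subsection{The log-Sobolev and isoperimetric inequalities}
Let $\Ent(G)=\E[G\ln G]-\E[G]\ln\E[G]$. We need the log-Sobolev inequality for the biased cube, which follows by tensorization from its two-point case~\cite[Appendix]{DSC}.

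\begin{thm}\label{thm:LSI}
Let $\theta\in(0,1)$ and $C_\theta=\frac{\ln((1-\theta)/\theta)}{1-2\theta}$, with $C_{1/2}=2$. With respect to $\mu_\theta$, every $g\colon\power{n}\to\R$ satisfies $\Ent(g^2)\leq C_\theta\sum_U\card{U}\widehat g(U)^2$.
\end{thm}

With $r=(1-\theta)/\theta$ we have $(1-\theta)C_\theta=\frac{r\ln r}{r-1}$. This is at most $1$ for $r\leq1$ and at most $1+\ln r$ for $r\geq1$. Since $r\leq1/\theta$, we get
\begin{equation}\label{eq:Ctheta}
(1-\theta)C_\theta\leq\ln(e/\theta).
\end{equation}
We also use the edge-isoperimetric inequality~\cite[Theorem 2.39]{ODonnell}: for $p=1/2$, if the less likely value of a Boolean function $f$ has probability $\alpha$, then $I[f]\geq2\alpha\log(1/\alpha)$.

\section{Restrictions and information}\label{sec:info}
Consider the following experiment. Choose a random restriction of $f$, and then draw a set $\bT$ from the spectral sample of the restricted function. The conditional entropy of $\bT$ given the restriction is the expected Fourier entropy after restricting, while $\bT$ by itself is distributed as a part of $\bS$. So in order to compare the entropies before and after restricting, we need to bound the mutual information between $\bT$ and the restriction. We do this for three kinds of restrictions.

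\subsection{Fixing one variable}
\begin{lemma}\label{lem:one}
Let $p=1/2$, let $f$ be Boolean and let $i\in[n]$. Let $b$ be a uniform bit, and given $b$ let $\bT$ be the spectral sample of $f_{i\to b}$. Then $\bT$ is distributed as $\bS_{-i}$, and $\MI(\bT;b)\leq\var(\Delta_i f)$. Consequently,
\begin{equation}\label{eq:one}
H[f]\leq\E_bH[f_{i\to b}]+H(\bS_i\mid\bS_{-i})+\var(\Delta_i f).
\end{equation}
\end{lemma}
\begin{proof}
For $T\not\ni i$, write $u_T=\widehat f(T)$, $v_T=\widehat f(T\cup\set{i})$ and $w_T=u_T^2+v_T^2$. The coefficients of $T$ in $f_{i\to1}$ and $f_{i\to0}$ are $u_T+v_T$ and $u_T-v_T$. Hence $\Pr[\bT=T]=w_T=\Pr[\bS_{-i}=T]$. When $w_T>0$, Bayes' rule gives
\[
\Pr[b=1\mid\bT=T]=\frac12+\frac{u_Tv_T}{w_T}.
\]
Set $r_T=v_T^2/w_T$, so that $\sum_Tw_Tr_T=I_i[f]$. By Fact~\ref{fact:h} and Jensen's inequality,
\[
\MI(\bT;b)=1-H(b\mid\bT)\leq\sum_Tw_T\Big(\frac{2u_Tv_T}{w_T}\Big)^2=\sum_Tw_T\cdot4r_T(1-r_T)\leq4I_i[f](1-I_i[f]).
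\]
By~\eqref{eq:var}, the right hand side is $\var(\Delta_i f)$. Finally, $H[f]=H(\bS_i\mid\bS_{-i})+H(\bT)$ and $H(\bT)=\E_bH[f_{i\to b}]+\MI(\bT;b)$.
\end{proof}

\subsection{Fixing a block of variables}
\begin{lemma}\label{lem:block}
Let $p=1/2$, let $f$ be Boolean and let $B\subseteq[n]$. Let $z\in\power{B}$ be uniform, and given $z$ let $\bT$ be the spectral sample of $f_{B\to z}$. Then $\bT$ is distributed as $\bS\setminus B$, and $\MI(\bT;z)\leq\sum_{i\in B}\var(\Delta_i f)$.
\end{lemma}
\begin{proof}
The first claim is~\eqref{eq:restrict}. By the chain rule, $\MI(\bT;z)=\sum_{i\in B}\MI(\bT;z_i\mid z_{<i})$. Fix $i$ and $z_{<i}$, and let $g$ be the corresponding restriction of $f$. Let $(\bT',b)$ be the pair given by Lemma~\ref{lem:one} for $g$ and $i$. By~\eqref{eq:restrict}, the conditional distribution of $(\bT,z_i)$ is that of $(\bT'\setminus B,b)$. Its mutual information is therefore at most $\MI(\bT';b)\leq\var(\Delta_i g)$. By~\eqref{eq:restrict} again, the average of $\var(\Delta_i g)$ over $z_{<i}$ is at most $\var(\Delta_i f)$.
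\end{proof}

\subsection{Changing the bias}
Setting a random set of variables to $0$ turns $\mu_p$ into a measure with a larger bias. This is a standard device, see for instance~\cite{DFH}. The next lemma computes its cost in information.

\begin{lemma}\label{lem:thin}
Let $0<p\leq\beta\leq1/2$, and set $\theta=p/\beta$ and $\lambda=\frac{1-\beta}{1-p}$. Let $f$ be Boolean, analyzed under $\mu_p$. Let $J$ be a $\theta$-random set, and let $f_J\colon\power{J}\to\pmone$ be obtained by setting the variables outside $J$ to $0$, analyzed under $\mu_\beta$. Given $J$, let $\bT$ be the spectral sample of $f_J$. Then:
\begin{enumerate}
\item $\bT$ is distributed as $\bS\cap R$, where $R$ is a $\lambda$-random set independent of $\bS$.
\item $\MI(\bT;J)\leq\lambda I[f]\Big(\log\frac1\theta+\frac{\beta}{1-\beta}\log\frac e\theta\Big)$.
\item $\E I[f_J]=\lambda I[f]$, \ $\E L[f_J]\leq\lambda L[f]$, and $\E L^D[f_J]\leq\lambda L^D[f]$ for all $D$.
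\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $\theta<1$. Identify $J$ with its indicator vector, and write $x_i=J_iy_i$. Since $x_i-p=J_i(y_i-\beta)+\beta(J_i-\theta)$, we have
\[
\chi^p_{\set{i}}(x)=\sqrt{\lambda/\theta}\cdot J_i\,\chi^\beta_{\set{i}}(y)+\sqrt{1-\lambda}\cdot\chi^\theta_{\set{i}}(J).
\]
Substituting this into the expansion of $f$, we find that for $T\subseteq J$,
\[
\widehat{f_J}(T)=(\lambda/\theta)^{\card{T}/2}\,g_T(J),
\qquad\text{where}\qquad
g_T=\sum_{U:\,U\cap T=\emptyset}\widehat f(T\cup U)(1-\lambda)^{\card{U}/2}\chi^\theta_U.
\]
The function $g_T$ does not depend on the coordinates in $T$. Taking norms in $L^2(\mu_\theta)$, we get
\[
\Pr[\bT=T]=\lambda^{\card{T}}\norm{g_T}_2^2=\sum_{S\supseteq T}\widehat f(S)^2\lambda^{\card{T}}(1-\lambda)^{\card{S\setminus T}},
\]
which is the first item.

Conditioned on $\bT=T$, the set $J$ has density $1_{T\subseteq J}\,\theta^{-\card{T}}g_T(J)^2/\norm{g_T}_2^2$ with respect to $\mu_\theta$. The mutual information is the average relative entropy of these conditional distributions, so
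\[
\MI(\bT;J)=\E\card{\bT}\log\frac1\theta+\log e\cdot\sum_T\lambda^{\card{T}}\Ent(g_T^2).
\]
By the first item, $\E\card{\bT}=\lambda I[f]$. By Theorem~\ref{thm:LSI},
\[
\sum_T\lambda^{\card{T}}\Ent(g_T^2)\leq C_\theta\sum_{T\cap U=\emptyset}\card{U}\widehat f(T\cup U)^2\lambda^{\card{T}}(1-\lambda)^{\card{U}}=C_\theta(1-\lambda)I[f].
\]
Since $1-\lambda=\lambda\frac{\beta}{1-\beta}(1-\theta)$, the second item follows from~\eqref{eq:Ctheta}.

For the third item, $\E I[f_J]=\E\card{\bT}=\lambda I[f]$. If $i\in J$, then $\Delta_i(f_J)=(\Delta_i f)_J$. Apply the first item to $\Delta_i f$, viewed as a Boolean function of the variables other than $i$. It shows that, conditioned on $i\in J$, the spectral sample of $\Delta_i(f_J)$ is distributed as a subset of the spectral sample of $\Delta_i f$. The claims about $L$ and $L^D$ now follow from the monotonicity of $\ell$ and the identity $\theta\cdot4\beta(1-\beta)=\lambda\cdot4p(1-p)$.
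\end{proof}

\section{A basic version of the main inequality}\label{sec:basic}
Throughout this section and the next, $p=1/2$.

\subsection{Proof idea}
Inequality~\eqref{eq:one} has two error terms. The term $\var(\Delta_i f)$ is at most $4I_i[f]$, as the conjecture requires. The term $H(\bS_i\mid\bS_{-i})$ can be much larger, and estimating it by $h(I_i[f])$ leads to~\eqref{eq:han}. We do not estimate it at all. Instead we sum~\eqref{eq:one} over $i$. These terms then add up to at most $H[f]$, which can be moved to the left hand side.

The price is that the other error terms accumulate, with weights forming a harmonic series. However, these terms are \emph{variances} of the functions $\Delta_i f$. A character $U$ of $\Delta_i f$ stops contributing once all of its variables have been fixed, so it is charged only $\ell(\card{U})$.

The argument has several precedents. Reducing the degree by restrictions and partitions is the basis of~\cite{BK,KKLMS}, and following the entropy as the variables are fixed one at a time appears in~\cite{HanX}. The averaging step is an entropic counterpart of the recursion for Bohnenblust--Hille constants in~\cite{BPS}, with Han's inequality in the role of Blei's inequality; see~\cite{Ivanisvili,STV} for recent bounds on these constants over the hypercube. Averages of harmonic numbers over the spectra of derivatives are used, for a different purpose, in~\cite{Shmalo}.

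\subsection{Statement and proof}
\begin{thm}\label{thm:basic}
Every Boolean function $f\colon\power{n}\to\pmone$ satisfies $H[f]\leq L[f]$.
\end{thm}
\begin{proof}
We use induction on $n$.

\paragraph{Base case.}
If $n\leq1$, then $f$ is a character up to sign, and $H[f]=0$.

\paragraph{Inductive step.}
Let $n\geq2$. Summing~\eqref{eq:one} over $i$ and applying the first item of Fact~\ref{fact:han} gives
\begin{equation}\label{eq:average}
(n-1)H[f]\leq\sum_{i=1}^n\E_bH[f_{i\to b}]+\sum_{j=1}^n\var(\Delta_j f).
\end{equation}
By the induction hypothesis and~\eqref{eq:restrict},
\[
\E_bH[f_{i\to b}]\leq\sum_{j\neq i}\sum_{U\subseteq[n]\setminus\set{j}}\widehat{\Delta_j f}(U)^2\,\ell(\card{U\setminus\set{i}}).
\]
Fix $j$ and a non-empty $U\subseteq[n]\setminus\set{j}$. Removing an element of $U$ lowers $\ell(\card{U})$ by $1/\card{U}$, so
\[
\sum_{i\neq j}\ell(\card{U\setminus\set{i}})=(n-1)\ell(\card{U})-1.
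\]
The empty set contributes nothing. Therefore
\[
\sum_{i=1}^n\E_bH[f_{i\to b}]\leq(n-1)L[f]-\sum_{j=1}^n\var(\Delta_j f).
\]
Substituting this into~\eqref{eq:average}, the variances cancel, and we get $(n-1)H[f]\leq(n-1)L[f]$.
\end{proof}

\section{Extending the argument to partitions}\label{sec:partitions}
We now fix a whole block of variables at each step. We also allow ourselves to record only partial information about the spectral sample in each block. This second freedom is what lets us ignore the entropy of the high-degree part.

\subsection{The general statement}
Let $B_1,\dots,B_m$ be a partition of $[n]$, in which empty blocks are allowed. Let $y$ be any map defined on subsets of $[n]$. For $A\subseteq[m]$, let $B_A=\bigcup_{j\in A}B_j$, and let $f^A$ denote a uniformly random restriction of $f$ that leaves exactly $B_A$ alive. Define
\[
\Phi(A)=\E_{f^A}\Big[H\Big(\big(y(\bT\cap B_j)\big)_{j\in A}\Big)\Big],
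\]
where the entropy is taken, for fixed $f^A$, over the spectral sample $\bT$ of $f^A$. Also define
\[
V(A)=\sum_{i\in B_A}\E\var(\Delta_i f^A)=\sum_{i\in B_A}\ \sum_{U:\,U\cap B_A\neq\emptyset}\widehat{\Delta_i f}(U)^2,
\]
where the equality is~\eqref{eq:restrict}. Let $V_k$ be the average of $V(A)$ over the sets $A$ of size $k$.

\begin{thm}\label{thm:partition}
For every Boolean function $f$,
\[
\Phi([m])\leq\sum_{j=1}^m\Phi(\set{j})+\sum_{k=2}^m\frac{m}{k(k-1)}V_k.
\]
\end{thm}
\begin{proof}
Fix $A$ of size $k\geq2$ and a restriction $g=f^A$. Let $\bT$ be the spectral sample of $g$, and let $Y_j=y(\bT\cap B_j)$. For each $j\in A$,
\[
H(Y_A)=H(Y_j\mid Y_{A\setminus\set{j}})+H(Y_{A\setminus\set{j}}).
\]
The vector $Y_{A\setminus\set{j}}$ is a function of $\bT\setminus B_j$. So by Lemma~\ref{lem:block} and data processing, its entropy exceeds the expected entropy of the corresponding vector for $g_{B_j\to z}$ by at most $\sum_{i\in B_j}\var(\Delta_i g)$. Sum over $j\in A$, use the first item of Fact~\ref{fact:han}, and average over $g$. The result is
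\[
(k-1)\Phi(A)\leq\sum_{j\in A}\Phi(A\setminus\set{j})+V(A).
\]
Let $\Phi_k$ be the average of $\Phi(A)$ over the sets of size $k$. Averaging over $A$ and dividing by $k(k-1)$ gives
\[
\frac{\Phi_k}{k}\leq\frac{\Phi_{k-1}}{k-1}+\frac{V_k}{k(k-1)}.
\]
Summing over $k=2,\dots,m$ and multiplying by $m$ finishes the proof.
\end{proof}

\subsection{Recording only singletons}
Let $y_0(W)=W$ if $\card{W}\leq1$, and $y_0(W)=*$ otherwise. For a partition $\mathcal{B}=(B_1,\dots,B_m)$, write
\[
Y_{\mathcal B}(S)=\big(y_0(S\cap B_1),\dots,y_0(S\cap B_m)\big).
\]
We first treat a single block.

\begin{lemma}\label{lem:single}
If $\bS$ is the spectral sample of a Boolean function $g$, then $H(y_0(\bS))\leq5I[g]$.
\end{lemma}
\begin{proof}
Let $v=\var(g)\leq I[g]$, and let $w\leq v$ be the Fourier weight of $g$ above level $1$. Then
\[
H(y_0(\bS))=\phi(1-v)+\sum_i\phi\big(\widehat g(\set{i})^2\big)+\phi(w).
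\]
The first term is at most $v\log e\leq1.5\,I[g]$. For the second, $\card{\widehat g(\set{i})}=\card{\E\partial_i g}\leq I_i[g]$ and $\max\phi=(\log e)/e$, so
\[
\phi\big(\widehat g(\set{i})^2\big)=2\card{\widehat g(\set{i})}\,\phi\big(\card{\widehat g(\set{i})}\big)\leq1.1\,I_i[g].
\]
It remains to show that $\phi(w)\leq2I[g]$. If $v>1/e$, then $\phi(w)\leq(\log e)/e\leq v\log e\leq2I[g]$. Otherwise $\phi(w)\leq\phi(v)$. Write $v=4\alpha(1-\alpha)$, where $\alpha\leq1/2$ is the probability of the less likely value of $g$. Since $\alpha\leq v\leq4\alpha$, the edge-isoperimetric inequality gives $\phi(v)\leq4\alpha\log(1/\alpha)\leq2I[g]$.
\end{proof}

A \emph{random partition} into $m$ blocks assigns each variable to a uniformly random block, independently.

\begin{corollary}\label{cor:singletons}
Let $D\in\mathbb{N}$, and let $\mathcal B$ be a random partition into $m=D^2$ blocks. Then the spectral sample $\bS$ of any Boolean function $f$ satisfies
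\[
\E_{\mathcal B}H\big(Y_{\mathcal B}(\bS)\big)\leq5I[f]+2L^D[f].
\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:partition} with $y=y_0$. By Lemma~\ref{lem:single}, $\sum_j\Phi(\set{j})\leq5\sum_j\E I[f^{\set{j}}]=5I[f]$. For $\card{A}=k$, the set $B_A$ is $(k/m)$-random, and $\widehat{\Delta_i f}(U)=0$ whenever $i\in U$. Hence
\[
\E_{\mathcal B}\sum_{k=2}^m\frac{m}{k(k-1)}V_k=\sum_i\sum_U\widehat{\Delta_i f}(U)^2\,\omega(\card{U}),
\qquad\text{where}\qquad
\omega(u)=\sum_{k=2}^m\frac{1-(1-k/m)^u}{k-1}.
\]
On one hand, $\omega(u)\leq\ell(m)\leq2\ell(D)$. On the other hand, $\frac{1}{k-1}\leq\frac2k$, so $\omega(u)$ is at most twice the right-endpoint Riemann sum of the integral defining $\ell(u)$ in~\eqref{eq:harmonic}. The integrand is non-increasing, so $\omega(u)\leq2\ell(u)$. Thus $\omega(u)\leq2\ell(\min(u,D))$.
\end{proof}

\section{Extending the argument to every bias}\label{sec:bias}
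Under $\mu_p$, the value of a fixed variable can reveal about $\log(1/p)$ bits per unit of influence. Running the induction of Section~\ref{sec:basic} directly would pay this amount at every scale. We pay it only once, by first moving to the uniform measure using Lemma~\ref{lem:thin}.

\subsection{The full spectrum: proof of Theorem~\ref{thm:biased}}
To get the optimal coefficient of $\log(1/p)$, we raise the bias by a factor of at most $2$ at a time.

\begin{proof}[Proof of Theorem~\ref{thm:biased}]
Let $c_k=\log(2e)\sum_{j=1}^k\frac{1}{2^j-1}$. We prove by induction on $k\geq0$ that for all $p\in[2^{-k-1},1/2]$ and all Boolean $f$,
\begin{equation}\label{eq:bias_induction}
H[f]\leq\Big(\log\frac{1}{2p}+c_k\Big)I[f]+L[f].
\end{equation}
The case $k=0$ is Theorem~\ref{thm:basic}. For $k\geq1$ we may assume that $p\in[2^{-k-1},2^{-k})$. Apply Lemma~\ref{lem:thin} with $\beta=2^{-k}$, so that $\theta\geq1/2$. By the first item of that lemma and the second item of Fact~\ref{fact:han},
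\[
\lambda H[f]\leq H(\bS\cap R\mid R)\leq H(\bT)=\E_JH[f_J]+\MI(\bT;J).
\]
We bound $H[f_J]$ by the induction hypothesis at bias $\beta$, and use the other two items of Lemma~\ref{lem:thin}. This gives
\[
\lambda H[f]\leq\lambda\Big(\log\frac{1}{2\beta}+c_{k-1}\Big)I[f]+\lambda L[f]+\lambda\Big(\log\frac1\theta+\frac{\log(2e)}{2^k-1}\Big)I[f].
\]
Since $\beta\theta=p$, dividing by $\lambda$ proves~\eqref{eq:bias_induction}.

Finally, $\sum_{j\geq1}\frac{1}{2^j-1}\leq1+\frac13+\frac17+\frac{16}{15}\cdot\frac18<1.61$ and $\log(2e)<2.45$, so $c_k<4$ for all $k$. This gives the first inequality of the theorem, and the second follows from Lemma~\ref{lem:compare}.
\end{proof}

\begin{remark}\label{rem:or}
Let $f(x)=-1$ exactly when $x=0$. For $S\neq\emptyset$ we have $\widehat f(S)^2=4(1-p)^{2n}\big(\frac{p}{1-p}\big)^{\card{S}}\leq(8p)^{\card{S}}$. Therefore $H[f]\geq(\log(1/p)-3)I[f]$. For $n=\lfloor1/p\rfloor$ this function has variance and total influence of constant order. So the coefficient of $\log(1/p)$ in Theorem~\ref{thm:biased} cannot be lowered. The same inequality holds for bounded $n$, and hence for bounded degree.
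\end{remark}

\subsection{The low-degree part: proof of Theorem~\ref{thm:low}}
\begin{proof}[Proof of Theorem~\ref{thm:low}]
Apply Lemma~\ref{lem:thin} with $\beta=1/2$, so that $\theta=2p$ and $\frac12<\lambda\leq1$. Let $\mathcal B$ be a random partition of $[n]$ into $D^2$ blocks. For each fixed $\mathcal B$,
\[
H\big(Y_{\mathcal B}(\bT)\big)\leq H\big(Y_{\mathcal B}(\bT)\mid J\big)+\MI(\bT;J).
\]
For each fixed $J$, the partition that $\mathcal B$ induces on $J$ is a random partition, so Corollary~\ref{cor:singletons} applies to $f_J$. Together with Lemma~\ref{lem:thin}, this gives
\begin{equation}\label{eq:low_upper}
\E_{\mathcal B}H\big(Y_{\mathcal B}(\bT)\big)\leq5I[f]+2L^D[f]+\Big(2\log\frac{1}{2p}+\log e\Big)I[f]
\leq\Big(2\log\frac1p+4.5\Big)I[f]+2L^D[f].
\end{equation}

We now bound the left hand side from below. Draw independent uniform $\xi_1,\dots,\xi_n\in[0,1]$, independently of $\bS$, and let $R_1=\set{i:\xi_i\leq\lambda}$ and $R_2=\set{i:\xi_i\geq1-\lambda}$. Both sets are $\lambda$-random, and their union is $[n]$. For fixed $\mathcal B$, let
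\[
Z=\big(Y_{\mathcal B}(\bS\cap R_1),\,Y_{\mathcal B}(\bS\cap R_2)\big).
\]
By the first item of Lemma~\ref{lem:thin}, $H(Z)\leq2H(Y_{\mathcal B}(\bT))$.

Say that $\mathcal B$ \emph{separates} $S$ if each block contains at most one element of $S$. A value of $Z$ that contains no $*$ determines $\bS\cap R_1$ and $\bS\cap R_2$, and hence determines $\bS$. So if $\mathcal B$ separates $S$, then every value that $Z$ can take on the event $\bS=S$ has probability at most $\widehat f(S)^2$. It follows that
\[
H(Z)\geq\sum_{S\text{ separated by }\mathcal B}\widehat f(S)^2\log\frac{1}{\widehat f(S)^2}.
\]
A set of size at most $D$ is separated with probability at least $1-\binom D2/D^2\geq\frac12$. Averaging over $\mathcal B$, we conclude that
\[
\sum_{\card{S}\leq D}\widehat f(S)^2\log\frac{1}{\widehat f(S)^2}\leq4\E_{\mathcal B}H\big(Y_{\mathcal B}(\bT)\big),
\]
and the theorem follows from~\eqref{eq:low_upper}.
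\end{proof}

\section{Implications}\label{sec:implications}
\subsection{Combining the two bounds: proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
For any Boolean function $g$, inequality~\eqref{eq:one} and Fact~\ref{fact:h} give
\[
H[g]\leq\E_bH[g_{i\to b}]+h(I_i[g])+4I_i[g](1-I_i[g])\leq\E_bH[g_{i\to b}]+2h(I_i[g]).
\]
Let $B=\set{i:2h(I_i[f])<L_i[f]}$, and use this inequality to fix the variables of $B$ one after another. A random restriction of other variables preserves the influence of $i$ in expectation, and $h$ is concave. Hence
\[
H[f]\leq\sum_{i\in B}2h(I_i[f])+\E_zH[f_{B\to z}].
\]
By Theorem~\ref{thm:basic},~\eqref{eq:restrict} and the monotonicity of $\ell$, the last term is at most $\sum_{i\notin B}L_i[f]$.
\end{proof}

\subsection{Fourier concentration: proof of Theorem~\ref{thm:concentration}}
\begin{proof}[Proof of Theorem~\ref{thm:concentration}]
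The bound $\kappa\leq4\ell(D)$ is part of Lemma~\ref{lem:compare}. By Markov's inequality, the weight above level $D$ is at most $I[f]/D\leq\frac\eta2\var(f)$. By Theorem~\ref{thm:low}, the weight on sets with $\card{S}\leq D$ and $\widehat f(S)^2\leq2^{-t}$ is at most
\[
\frac1t\sum_{\card{S}\leq D}\widehat f(S)^2\log\frac{1}{\widehat f(S)^2}\leq\frac{\big(8\log(1/p)+18+8\kappa\big)I[f]}{t}=\frac\eta2\var(f).
\]
The non-empty sets carry weight $\var(f)>\eta\cdot\var(f)$, so at least one of them is of neither kind.
\end{proof}

\subsection{Blocks of variables: proof of Theorem~\ref{thm:blocks}}
\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Apply Theorem~\ref{thm:partition} with $y$ the identity map, so that $\Phi([m])=H[f]$. The hypothesis gives $\Phi(\set{j})\leq C\sum_{i\in B_j}I_i[f]$. Also $V(A)\leq4\sum_{i\in B_A}I_i[f]$, so $V_k\leq\frac{4k}{m}I[f]$. Therefore
\[
H[f]\leq C\cdot I[f]+4I[f]\sum_{k=2}^m\frac{1}{k-1}.\qedhere
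\]
\end{proof}

\subsection{A combinatorial form of the bound}\label{sec:squares}
Let $p=1/2$. Call an ordered pair $(i,j)$ \emph{odd at $x$} if
\[
f(x)\,f(x\oplus e_i)\,f(x\oplus e_j)\,f(x\oplus e_i\oplus e_j)=-1,
\]
that is, if flipping $j$ changes whether $i$ is pivotal. The expected number of odd pairs is $K[f]=\sum_iI[\Delta_i f]$. Let $W[f]=\sum_i\var(\Delta_i f)\leq4I[f]$.

\begin{corollary}\label{cor:squares}
If $W[f]>0$, then $H[f]\leq W[f]\Big(1+\ln\frac{K[f]}{W[f]}\Big)$.
\end{corollary}
\begin{proof}
The numbers $\widehat{\Delta_i f}(U)^2/W[f]$, for $i\in[n]$ and $U\neq\emptyset$, form a probability distribution under which $\card{U}$ has mean $K[f]/W[f]$. Apply Theorem~\ref{thm:basic}, the bound $\ell(u)\leq1+\ln u$ and Jensen's inequality.
\end{proof}

\paragraph{Comparison with the earlier bounds.}
Let $g$ be the Tribes function with $2^w$ tribes of width $w$, and let $f$ be the product of $2^w$ copies of $g$ on disjoint variables. Each variable has influence $\Theta(2^{-w})$, and $I[f]=\Theta(w2^w)$. The right hand side of~\eqref{eq:han} is therefore of order $w\cdot I[f]$, and by Jensen's inequality that of~\eqref{eq:kklms} is at least of this order.

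A pair of distinct variables is odd with probability $O(2^{-w})$ if they lie in the same tribe, with probability $O(4^{-w})$ if they lie in different tribes of the same copy, and never otherwise. Hence $K[f]/W[f]=O(w)$, and Corollary~\ref{cor:squares} gives $H[f]=O(I[f]\log w)$. The example serves only to separate the bounds, since the conjecture is already known for read-once formulas.

\subsection{What remains of the conjecture}\label{sec:left}
In Section~\ref{sec:basic} we averaged over all variables because we could not control $H(\bS_i\mid\bS_{-i})$ for any particular one. Controlling it for a single variable is exactly what is missing.

\begin{proposition}
Let $p=1/2$. The Fourier--Entropy Conjecture holds if and only if there is a constant $C$ such that every non-constant Boolean function $f$ has a variable $i$ with $I_i[f]>0$ and
\[
H(\bS_i\mid\bS_{-i})\leq C\cdot I_i[f].
\]
\end{proposition}
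\begin{proof}
If $H[f]\leq C\cdot I[f]$, then $\sum_iH(\bS_i\mid\bS_{-i})\leq C\sum_iI_i[f]$ by Fact~\ref{fact:han}. Variables of zero influence contribute nothing to either side, so some variable is as required.

Conversely, for such a variable~\eqref{eq:one} gives $H[f]\leq\E_bH[f_{i\to b}]+(C+4)I_i[f]$. Since $\E_bI[f_{i\to b}]=I[f]-I_i[f]$, induction on $n$ gives $H[f]\leq(C+4)I[f]$.
\end{proof}

We have not been able to prove or refute this condition.

\end{document}
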